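\documentclass[prd,twocolumn,aps,nofootinbib,tightenlines]{revtex4}

\usepackage{amsmath,amssymb}

\def\nn{\nonumber\\}
\def\abs#1{\left| #1 \right|}
\def\vev#1{\left\langle #1 \right\rangle}
\def\pmns{\mathcal{U}}

\begin{document}

\title{Flavor Symmetry, Leptogenesis, and the Light Neutrino Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a necessary and sufficient condition for a residual flavor symmetry that fixes the lepton mixing matrix to forbid seesaw leptogenesis, for any number of singlet neutrinos. Contrary to the accepted no-go statement, exact symmetry-enforced tribimaximal mixing allows an asymmetry as large as the Davidson--Ibarra bound. For three singlets in an irreducible representation, we replace the estimate $\epsilon\sim\eta^2$ by an optimal inequality that holds to all orders in the symmetry breaking parameter $\eta$. The largest asymmetry grows as $\eta^2/\sqrt{g^2-\eta^2}$, where $g$ is the fractional splitting of the light neutrino masses.
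\end{abstract}

\maketitle

Neutrino oscillation data are well described by three light neutrinos with masses $m_i$, which are related to $\nu_e$, $\nu_\mu$ and $\nu_\tau$ by the unitary PMNS matrix $\pmns$. Two mass-squared differences and all three mixing angles have been measured~\cite{nufit,juno}. We will need only the rounded values
\begin{eqnarray}
\Delta m_{21}^2 &=& 7.5\times10^{-5}\ \text{eV}^2,\nn
\Delta m_{\rm atm}^2 &=& 2.5\times10^{-3}\ \text{eV}^2,
\label{values}
\end{eqnarray}
where $\Delta m^2_{\rm atm}$ is the largest difference. The hierarchy is called normal if $m_1<m_2<m_3$, and inverted if $m_3<m_1<m_2$.

In the seesaw model~\cite{seesaw}, these masses are small because they arise from the exchange of heavy gauge singlet neutrinos. Decays of the same singlets can account for the baryon asymmetry through leptogenesis~\cite{fy}, which typically requires a $CP$ asymmetry $\abs{\epsilon}\agt10^{-6}$.

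The large mixing angles have motivated models in which a discrete flavor symmetry determines $\pmns$. The standard example is the tribimaximal matrix~\cite{hps}
\begin{eqnarray}
\pmns_{TB}&=&\frac{1}{\sqrt6}\left[\begin{array}{ccc}
2&\sqrt2&0\\ -1&\sqrt2&-\sqrt3\\ -1&\sqrt2&\sqrt3
\end{array}\right],
\label{utb}
\end{eqnarray}
which follows, up to Majorana phases, from a broken $A_4$ symmetry~\cite{ma,af}. Since $\theta_{13}\approx0.15$, it can now be only a first approximation. Our general results hold for any $\pmns$.

Jenkins and Manohar~\cite{jm} observed that $\epsilon$ vanishes in the seesaw models that were known to derive Eq.~(\ref{utb}) from a symmetry. They found that symmetry breaking of size $\eta$ gives $\epsilon\sim\eta^2$ and $\theta_{13}\sim\eta$, so that leptogenesis generically comes with $\theta_{13}\agt10^{-2}$. We improve on both parts of this result. We first determine exactly when the symmetry forbids leptogenesis. When it does, the asymmetry vanishes to all orders in the neutrino Yukawa couplings. When it does not, $\epsilon$ can be maximal with $\theta_{13}=0$ and no tuning. We then find the largest $CP$ violation that a given amount of symmetry breaking can produce in triplet models such as $A_4$. The answer, Eq.~(\ref{main}), involves no expansion in $\eta$ and no assumption about the operators that break the symmetry.

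We begin by collecting the seesaw formul\ae. With $n$ singlets $N_R$, the lepton Lagrangian contains
\begin{eqnarray}
-{\cal L}&=&\bar L\phi\,Y_E E_R+\bar L\tilde\phi\,Y_\nu N_R+\frac12N_RMN_R+\text{h.c.}\nn
\label{seesaw}
\end{eqnarray}
where $M$ is invertible, and $\vev{\phi}=v/\sqrt2$ with $v=246$~GeV. The $m_i$ are the singular values of $(v^2/2)Y_\nu M^{-1}Y_\nu^T$. Let $H=Y_\nu^\dagger Y_\nu$, in a basis where $M$ is diagonal with positive entries $M_i$. For three singlets and three massive light neutrinos~\cite{ci},
\begin{eqnarray}
H&=&\frac{2}{v^2}\,M^{1/2}\,O^\dagger m\,O\,M^{1/2},\qquad O^TO=1,
\label{ci}
\end{eqnarray}
with $m=\text{diag}(m_1,m_2,m_3)$ and $O$ complex.

The one-loop asymmetry in the decay of $N_i$ to lepton flavor $\alpha$, and its sum over $\alpha$, are~\cite{covi,flavor}
\begin{eqnarray}
\epsilon_i^{(\alpha)}&=&\frac{1}{8\pi H_{ii}}\sum_{j\ne i}\text{Im}\biggl\{(Y_\nu)^*_{\alpha i}(Y_\nu)_{\alpha j}\nn
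&&\qquad\times\left[H_{ij}f(x_{ji})+\frac{H_{ji}}{1-x_{ji}}\right]\biggr\},
\label{flepto}\\
\epsilon_i&=&\frac{1}{8\pi H_{ii}}\sum_{j\ne i}\text{Im}\left[(H_{ij})^2\right]f(x_{ji}),
\label{lepto}
\end{eqnarray}
where $x_{ji}=M_j^2/M_i^2$, and
\begin{eqnarray}
f(x)&=&\frac{\sqrt x}{1-x}-V(x),\nn
V(x)&=&\sqrt x\left[(1+x)\ln\frac{1+x}{x}-1\right]\nn
&=&\sqrt x\int_0^1\frac{1-t}{x+t}\,{\rm d}t .
\label{loop}
\end{eqnarray}
These expressions apply when the heavy mass splittings are large compared with the decay widths. For strongly hierarchical singlets, the lightest one, of mass $M_A$, obeys the Davidson--Ibarra bound~\cite{di}
\begin{eqnarray}
\abs{\epsilon_A}&\le&\frac{3M_A\,(m_{\rm max}-m_{\rm min})}{8\pi v^2}.
\label{di}
\end{eqnarray}

The observation of Ref.~\cite{jm} has been generalized in several ways. Aristizabal Sierra \emph{et al.}~\cite{sierra} concluded that $\epsilon_i=0$ whenever a symmetry enforces exact tribimaximal mixing in the seesaw Eq.~(\ref{seesaw}), for any number of singlets. Gonz\'alez Felipe and Ser\^odio~\cite{felipe} reached the same conclusion for mass-independent mixing, including the case of a massless neutrino; see also the review~\cite{review}. The first argument assumes that $Y_\nu$ and $M$ are each diagonalized by matrices independent of their eigenvalues. The second assumes either that the symmetry distinguishes all the singlets, or that $\pmns^\dagger Y_\nu$ is real. We will see that a symmetry can fix $\pmns$ without implying any of these assumptions.

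Choubey, King and Mitra~\cite{ckm} traced the vanishing to a diagonal $O$. Following Ref.~\cite{akr}, they pointed out that a weakly coupled singlet with arbitrary Yukawa couplings restores leptogenesis, with mixing that becomes tribimaximal as this singlet decouples. That is the closest precedent for our examples, in which the mixing is exact at finite coupling. It is also known that singlets with equal Abelian charges can have non-zero asymmetries~\cite{bertuzzo}, as happens when a single $Z_2$ fixes one column of $\pmns$~\cite{felipe,liding}.

For broken symmetry, the general result is that of Bertuzzo \emph{et al.}~\cite{bertuzzo}. If the singlets form an irreducible representation, Schur's lemma gives $H\propto\mathbf 1$ in the symmetry limit. Then $\epsilon_i={\cal O}(\eta^2)$ and $\epsilon_i^{(\alpha)}={\cal O}(\eta)$, with one power of $\eta$ fewer if the singlets are degenerate at leading order. The coefficients have been computed in particular models~\cite{jm,bertuzzo,models,ckl}, and other sources of asymmetry in such models are still being explored~\cite{shao}. Hambye \emph{et al.}~\cite{hambye} noted that an approximate symmetry relates the sizes of the heavy and light mass splittings, and exact two-generation formul\ae\ can be found in Refs.~\cite{gl,cij}. We are not aware of an optimal bound at finite $\eta$.

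Consider first an exact symmetry. Let $G_\nu$ be a group of unitary transformations of $L$ and $N_R$ that leaves $Y_\nu$ and $M$ invariant. The light masses are distinct, so $G_\nu$ multiplies each light mass eigenstate $L_a$, $a=1,2,3$, by a character $\chi_a$. The symmetry determines all the columns of $\pmns$ precisely when the three $\chi_a$ are different, which we assume. For tribimaximal mixing, $G_\nu=Z_2\times Z_2$~\cite{lam}. A Majorana mass for $L_a$ requires $\chi_a$ to be real, so at most one $\chi_a$ is complex. Let $n_a$ be the number of singlets that transform as $\chi_a$. We claim that the asymmetries vanish for all $G_\nu$-invariant $Y_\nu$ and $M$ if and only if
\begin{eqnarray}
n_a\le1\quad\text{for every real }\chi_a .
\label{crit}
\end{eqnarray}
Here we neglect loops involving $Y_E$, which breaks $G_\nu$, and the $CP$ phase of the quark sector.

To prove this, decompose the singlets into irreducible representations. By Schur's lemma, $Y_\nu$ couples $L_a$ only to singlets of type $\chi_a$, and $M$ pairs these only with singlets of type $\chi_a^*$. The neutrino Lagrangian therefore splits into three blocks, one for each $L_a$. The blocks are disjoint because the $\chi_a$ are different and at most one is complex. Any other singlets are free fields.

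If $\chi_a$ is real and $n_a\le1$, rephasing the singlet and $L_a$ makes the block real. If $\chi_a$ is complex, a singular value decomposition puts the mass terms in the form $\sum_jM_jN_jN_j'$ with $M_j>0$, where only the $N_j$ couple to $L_a$. Opposite rephasings of $N_j$ and $N_j'$ then make all the Yukawa couplings real. So when Eq.~(\ref{crit}) holds, the theory has an accidental $CP$ symmetry that takes each $L_a$ to its own conjugate.

Now start from a state invariant under $G_\nu$ and this $CP$, such as a thermal plasma with or without singlets. At all later times, the matrix of lepton asymmetries $\vev{\bar L_a\gamma^0L_b}$ is diagonal by $G_\nu$, and its diagonal entries vanish by $CP$. It is therefore zero in every flavor basis. This argument holds to all orders in $Y_\nu$ and the gauge couplings, and for any heavy spectrum. It covers scattering and oscillations as well as decays.

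Conversely, suppose that $\chi_a$ is real and $n_a\ge2$. The mass eigenstates in this block have couplings $(Y_\nu)_{\alpha j}=\pmns_{\alpha a}y_j$, and the symmetry places no restriction on the complex numbers $y_j$ or the masses $M_j$. Equations~(\ref{flepto},\ref{lepto}) give
\begin{eqnarray}
\epsilon_i&=&\sum_{j\ne i}\frac{\text{Im}\left[(y_i^*y_j)^2\right]}{8\pi\abs{y_i}^2}f(x_{ji}),\quad
\epsilon_i^{(\alpha)}=\abs{\pmns_{\alpha a}}^2\epsilon_i,\nn
\label{block}
\end{eqnarray}
where the sum is over the block. This is non-zero for generic couplings, which proves the claim.

The asymmetry in Eq.~(\ref{block}) is not suppressed. Take two singlets with $M_A\ll M_B$, and let $z_j=v^2y_j^2/(2M_j)$, so that $m_a=\abs{z_A+z_B}$. Using $f(x)\to-3/(2\sqrt x)$,
\begin{eqnarray}
\epsilon_A&=&-\frac{3M_Am_a}{8\pi v^2}\sin\delta_L,\quad \delta_L=\arg\frac{z_A+z_B}{z_A}.\quad
\label{max}
\end{eqnarray}
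The phase $\delta_L$ and the washout parameter $\abs{z_A}$ are both free at fixed $m_a$ and $M_A$. The three-singlet assignment $(n_1,n_2,n_3)=(0,1,2)$ thus gives exact tribimaximal mixing with $m_1=0$, and saturates Eq.~(\ref{di}) for $\delta_L=\pm\pi/2$. The asymmetry is then $10^{-6}$ at $M_A\approx10^{10}$~GeV.

With three singlets, a violation of Eq.~(\ref{crit}) leaves one doublet without a partner. The earlier no-go statement is therefore correct for three singlets and three massive neutrinos. It fails if a massless neutrino or a fourth singlet is allowed.

The second possibility is realized by adding one field to the supersymmetric $A_4\otimes Z_3$ model of Altarelli and Feruglio~\cite{af}, which was the example used in Ref.~\cite{jm}. The relevant charges are listed in Table~\ref{tab}.
\begin{table}
\begin{eqnarray*}
\begin{array}{c|cccc|c}
 & L & N^c & \phi_S & \xi & N_0^c\\ \hline
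A_4 & 3&3&3&1&1\\
Z_3 & \omega&\omega^2&\omega^2&\omega^2&\omega^2\\
U(1)_R & 1&1&0&0&1
\end{array}
\end{eqnarray*}
\caption{\label{tab} Neutrino sector of the model of Ref.~\cite{af}, and the added singlet $N_0^c$. The Higgs field $H_u$ is neutral, and $\omega=e^{2\pi i/3}$.}
\end{table}
The scalars have expectation values $\vev{\phi_S}=(v_S,v_S,v_S)$ and $\vev{\xi}=u$ in the basis where $Y_E$ is diagonal. The original model has Yukawa matrix $y_0P$ and singlet mass matrix $2x_AuP+\frac23x_Bv_S(3-J)$, where $P$ exchanges $\mu$ and $\tau$, and every entry of $J$ is one. Both are diagonalized by $\pmns_{TB}$. The only new renormalizable terms allowed are
\begin{eqnarray}
x_0\,\xi N_0^cN_0^c+x_S\,N_0^c\,(\phi_SN^c)_1 .
\end{eqnarray}
They mix $N_0^c$ with the component of $N^c$ along $(1,1,1)/\sqrt3$. Hence $(n_1,n_2,n_3)=(1,2,1)$, and the mixing is exactly tribimaximal for all values of the couplings. The second block has Yukawa couplings $(y_0,0)$ and mass matrix
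\begin{eqnarray}
{\cal M}&=&\left[\begin{array}{cc}M_\xi&M_S\\ M_S&M_0\end{array}\right]
=\left[\begin{array}{cc}2x_Au&\sqrt3x_Sv_S\\ \sqrt3x_Sv_S&2x_0u\end{array}\right].\quad
\end{eqnarray}
Write ${\cal M}=Q\,\text{diag}(M_A,M_B)\,Q^T$ with $Q$ unitary. The mass eigenstates have superpotential couplings $y_0Q_{1j}^*$, and ${\cal M}_{11}=\sum_jM_jQ_{1j}^2$, $({\cal M}{\cal M}^*{\cal M})_{11}=\sum_jM_j^3Q_{1j}^2$. Evaluating $\text{Im}[{\cal M}_{11}^*({\cal M}{\cal M}^*{\cal M})_{11}]$ from these sums, and also directly, gives
\begin{eqnarray}
\abs{\text{Im}\left[(H_{AB})^2\right]}&=&\frac{\abs{y_0}^4\abs{\text{Im}\left(M_S^2M_\xi^*M_0^*\right)}}{M_AM_B\abs{M_B^2-M_A^2}}.
\end{eqnarray}
This model has a non-zero asymmetry at lowest order, where $\theta_{13}=0$.

We now turn to broken symmetry. From here on there are three singlets, and $Y_\nu$ is invertible. Define $y$ and $\eta$ by writing the largest and smallest eigenvalues of $H$ as $y^2(1\pm\eta)$, so that
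\begin{eqnarray}
H&=&y^2(1+E),\qquad -\eta\le E\le\eta,
\label{eta}
\end{eqnarray}
with $E$ hermitian. If the singlets or the doublets form an irreducible triplet of a flavor group, then $\eta=0$ in the symmetry limit. Thus $\eta$ is a basis-independent measure of the symmetry breaking in $Y_\nu$, and includes all higher dimension operators and corrections to kinetic terms. In the original $A_4$ model it is of the order of the expansion parameter of Ref.~\cite{jm}. No assumption is made about $M$.

Label the singlets so that the $M_i$ are in the opposite order to the $m_i$. Given $i\ne j$, choose two neighboring light masses $m_-<m_+$ in the closed interval between $m_i$ and $m_j$, and define the light and heavy splittings
\begin{eqnarray}
g_{ij}=\frac{m_+-m_-}{m_++m_-},\qquad k_{ij}=\frac{\abs{M_i-M_j}}{M_i+M_j}.
\end{eqnarray}
If $m_i$ and $m_j$ are neighbors, the choice is unique. Otherwise we take the one with the larger $g_{ij}$. Our main result is that for $\eta<g_{ij}$,
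\begin{eqnarray}
\frac{\abs{\text{Im}\left[(H_{ij})^2\right]}}{k_{ij}}&\le&y^4\eta^2\sqrt{\frac{1-\eta^2}{g_{ij}^2-\eta^2}}\,,
\label{main}\\
\frac{\abs{H_{ij}}}{k_{ij}}&\le&y^2\eta\,\frac{g_{ij}(1-\eta^2)}{g_{ij}^2-\eta^2}\,.
\label{main2}
\end{eqnarray}
The left-hand sides control $\epsilon_i$ and $\epsilon_i^{(\alpha)}$, including the pole of the loop function at $M_i=M_j$. For neighboring masses, equality in Eq.~(\ref{main}) is attained for every light spectrum, every $\pmns$, and every $\eta<g_{ij}$. Equation~(\ref{main2}) is attained to within $y^2\eta^2/4$, and neither quantity is bounded if $\eta>g_{ij}$.

For the derivation, we write $g=g_{ij}$, take $m_i\ge m_+$ and $m_j\le m_-$, and use mass units with $y^2v^2/2=1$. Multiplying a square matrix by an invertible matrix changes each of its ordered singular values by a factor that lies between the extreme singular values of the multiplier~\cite{hj}. Applying this twice to the seesaw formula gives
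\begin{eqnarray}
1-\eta\ \le\ m_lM_l\ \le\ 1+\eta,\qquad l=1,2,3.
\label{sv}
\end{eqnarray}
Parametrize the heavy masses as
\begin{eqnarray}
M_l=\mu\,e^{t_l},\qquad \mu^2=\frac{1-\eta^2}{m_+m_-}.
\end{eqnarray}
The condition $\eta<g$ is equivalent to $(1+\eta)/(1-\eta)<m_+/m_-$, so Eq.~(\ref{sv}) implies
\begin{eqnarray}
t_i<0<t_j,\qquad k_{ij}\ge\frac{g-\eta}{1-g\eta}.
\label{split}
\end{eqnarray}
Together with $\abs{E_{ij}}\le\eta$, this already gives a bound on the left side of Eq.~(\ref{main}), but one with a pole at $\eta=g$. To do better, we need to know how small the splitting can be for a given $E_{ij}$.

Equation~(\ref{ci}) and the complex conjugate of its inverse read
\begin{eqnarray}
O^\dagger m\,O&=&M^{-1/2}(1+E)M^{-1/2},\nn
O^\dagger m^{-1}O&=&M^{1/2}(1+E^*)^{-1}M^{1/2}.
\label{two}
\end{eqnarray}
No light mass lies strictly between $m_-$ and $m_+$, so $m+m_+m_-m^{-1}\ge m_++m_-$. Also, any complex vector $c$ satisfies $\abs{Oc}^2\ge\abs{(Oc)^T(Oc)}=\abs{c^Tc}$. Therefore
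\begin{eqnarray}
c^\dagger O^\dagger\left(m+m_+m_-m^{-1}\right)Oc\ \ge\ (m_++m_-)\abs{c^Tc}.\nn
\label{gap}
\end{eqnarray}
The eigenvalues of $E^*$ lie in $[-\eta,\eta]$, which gives $(1+E^*)^{-1}\le(1-E^*)/(1-\eta^2)$. Inserting this and Eq.~(\ref{two}) in Eq.~(\ref{gap}), and multiplying by $\mu/2$, we obtain a constraint that is linear in $E$,
\begin{eqnarray}
c^\dagger Wc&\ge&\rho\abs{c^Tc},\qquad \rho=\sqrt{\frac{1-\eta^2}{1-g^2}},
\label{master}\\
W_{ll'}&=&\delta_{ll'}\cosh t_l-\text{Re}\,E_{ll'}\sinh\frac{t_l+t_{l'}}{2}\nn
&&+\,i\,\text{Im}\,E_{ll'}\cosh\frac{t_l+t_{l'}}{2}.\nonumber
\end{eqnarray}
We can now eliminate the third generation without any approximation, by taking $c$ to have only $i$ and $j$ components.

Let $E_{ij}=p+iq$ with $p,q$ real, and $s=\sqrt{\eta^2-p^2-q^2}$. Each row of $E$ has length at most $\eta$, so $\abs{E_{ii}},\abs{E_{jj}}\le s$. Write $t_i=\psi-\zeta$ and $t_j=\psi+\zeta$. Then $k_{ij}=\tanh\zeta$, and $\abs{\psi}<\zeta$ by Eq.~(\ref{split}). In terms of
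\begin{eqnarray}
w=\cosh\zeta+s\sinh\zeta,\quad w'=\sinh\zeta+s\cosh\zeta,\quad
\end{eqnarray}
the entries of $W$ satisfy
\begin{eqnarray}
W_{ii}&\le&w\cosh\psi-w'\sinh\psi,\nn
W_{jj}&\le&w\cosh\psi+w'\sinh\psi,\nn
\text{Im}\,W_{ij}&=&q\cosh\psi .
\end{eqnarray}
For $\psi\ge0$ take $(c_i,c_j)=(\cosh\lambda,\pm i\sinh\lambda)$, and for $\psi<0$ interchange the two components. Then $c^Tc=1$. Choose $\tanh2\lambda=\abs{q}/w$, and the sign that makes the cross term non-positive. Equation~(\ref{master}) gives
\begin{eqnarray}
\rho&\le&\left(w\cosh2\lambda-\abs{q}\sinh2\lambda\right)\cosh\psi-w'\sinh\abs{\psi}\nn
&=&\sqrt{w^2-q^2}\,\cosh\psi-w'\sinh\abs{\psi}.
\end{eqnarray}
Now $w'\ge w\tanh\zeta\ge\sqrt{w^2-q^2}\,\tanh(\abs{\psi}/2)$, and $\cosh\psi-\tanh(\abs{\psi}/2)\sinh\abs{\psi}=1$. It follows that
\begin{eqnarray}
(\cosh\zeta+s\sinh\zeta)^2-q^2&\ge&\rho^2 .
\label{key}
\end{eqnarray}
This is the required relation between $E_{ij}$ and the splitting.

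To obtain Eq.~(\ref{main}), define $D>0$ and $h\ge0$ by
\begin{eqnarray}
D^2&=&\rho^2-1=\frac{g^2-\eta^2}{1-g^2},\nn
h^2&=&s^2+q^2=\eta^2-p^2 .
\end{eqnarray}
We may assume $h>0$, since otherwise $q=0$. Because $w^2-w'^2=1-s^2$, Eq.~(\ref{key}) says that $w'^2\ge D^2+h^2$. The Schwarz inequality gives
\begin{eqnarray}
w'^2\le(D^2+h^2)\left[\frac{\sinh^2\zeta}{D^2}+\frac{s^2\cosh^2\zeta}{h^2}\right],
\label{cs}
\end{eqnarray}
so the square bracket is at least one. Substituting $s^2=h^2-q^2$ turns this statement into $\abs{q}\coth\zeta\le h\rho/D$. Hence
\begin{eqnarray}
2\abs{pq}\coth\zeta\ \le\ 2\abs{p}h\,\frac{\rho}{D}\ \le\ \eta^2\frac{\rho}{D},
\label{last}
\end{eqnarray}
which is Eq.~(\ref{main}).

To obtain Eq.~(\ref{main2}), drop $q^2$ from Eq.~(\ref{key}) and divide by $\sinh^2\zeta$. The result, $(\coth\zeta+s)^2\ge\rho^2(\coth^2\zeta-1)$, is solved by
\begin{eqnarray}
\coth\zeta&\le&\frac{s+\rho\sqrt{s^2+D^2}}{D^2}.
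\end{eqnarray}
Let $b=\abs{E_{ij}}$, so that $s^2+b^2=\eta^2$. Using $\rho>1$ and then the Schwarz inequality,
\begin{eqnarray}
b\coth\zeta\le\frac{\rho}{D^2}\left(sb+b\sqrt{s^2+D^2}\right)\le\frac{\rho\,\eta\sqrt{\eta^2+D^2}}{D^2}.\nn
\label{last2}
\end{eqnarray}
Since $\eta^2+D^2=g^2\rho^2$, this is Eq.~(\ref{main2}).

It remains to show that the bounds are attained when $m_i=m_+$ and $m_j=m_-$. Let the third singlet $N_l$ have $E_{li}=E_{lj}=0$ and $M_l=(1+E_{ll})/m_l$. Taking $E_{ll}=-\eta$ if $m_l>m_+$, and $E_{ll}=\eta$ if $m_l<m_-$, preserves the labeling. In the $ij$ block choose
\begin{eqnarray}
E=\left[\begin{array}{cc}s&p+iq\\ p-iq&-s\end{array}\right],\quad
M=\mu\left[\begin{array}{cc}e^{-\zeta}&0\\0&e^{\zeta}\end{array}\right],\quad
\label{ext}
\end{eqnarray}
so that $E$ has eigenvalues $\pm\eta$. Let $K=M^{-1/2}(1+E)M^{-1/2}$. By Eq.~(\ref{two}), the two light masses $m',m''$ of this block obey $m'm''=\det K$ and $m'^2+m''^2=\text{Tr}\,KK^*$. Thus
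\begin{eqnarray}
m'm''&=&m_+m_-,\nn
(m'+m'')^2&=&(\text{Tr}\,K)^2-4(\text{Im}\,K_{ij})^2\nn
&=&\frac{4}{\mu^2}\left(w^2-q^2\right).
\end{eqnarray}
Since $2\rho/\mu=m_++m_-$, the masses are $m_\pm$ exactly when Eq.~(\ref{key}) is an equality. Any $\pmns$ can be obtained by multiplying $Y_\nu$ on the left by a unitary matrix, which does not change $H$. The choice
\begin{eqnarray}
p=h=\frac{\eta}{\sqrt2},\quad \sinh\zeta=\frac{D^2}{\sqrt{D^2+h^2}},\quad s=\frac{h^2\tanh\zeta}{D^2}\nn
\label{opt}
\end{eqnarray}
has $s<h$, so $q=\sqrt{h^2-s^2}$ is real. It gives equality in Eqs.~(\ref{key}), (\ref{cs}) and (\ref{last}), and so in Eq.~(\ref{main}).

For Eq.~(\ref{main2}), take $q=0$ and $b^2=s\sqrt{s^2+D^2}$, which has a solution $0<s<\eta$, and fix $\zeta$ by equality in Eq.~(\ref{key}). The only loss is then in the first step of Eq.~(\ref{last2}), and equals $sb/(\rho+1)\le\eta^2/4$.

Finally, if $\eta>g$, use Eq.~(\ref{ext}) with $s=0$ and $q^2=\cosh^2\zeta-\rho^2$. As $\zeta\to0$, $q^2\to1-\rho^2>0$ and $p^2\to g^2\rho^2>0$. The two singlets become degenerate while $\text{Im}[(H_{ij})^2]$ stays non-zero, so no bound exists. Thus $\eta=g$ is the exact threshold above which the singlets can be made degenerate enough for resonant leptogenesis~\cite{resonant} at arbitrarily small $y$.

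Equations~(\ref{main},\ref{main2}) do not involve the loop function, and hold equally in supersymmetric theories. We apply them to Eqs.~(\ref{flepto},\ref{lepto}). Using $y^2(1-\eta)\le H_{ll}\le y^2(1+\eta)$ and $\sum_\alpha\abs{(Y_\nu)_{\alpha i}(Y_\nu)_{\alpha j}}\le\sqrt{H_{ii}H_{jj}}$, we find
\begin{eqnarray}
\abs{\epsilon_i}&\le&\frac{y^2\eta^2}{8\pi}\sqrt{\frac{1+\eta}{1-\eta}}\,\sum_{j\ne i}\frac{F_{ij}}{\sqrt{g_{ij}^2-\eta^2}},
\label{eb}\\
\sum_\alpha\abs{\epsilon_i^{(\alpha)}}&\le&\frac{y^2\eta}{8\pi}\sqrt{\frac{1+\eta}{1-\eta}}\,\sum_{j\ne i}\frac{G_{ij}\,g_{ij}(1-\eta^2)}{g_{ij}^2-\eta^2},\qquad
\label{feb}
\end{eqnarray}
provided $\eta<g_{ij}$ for both $j$. Here $F_{ij}=k_{ij}\abs{f(x_{ji})}$ and $G_{ij}=F_{ij}+(1+\sqrt{x_{ji}})^{-2}$. These are bounded functions of the mass ratio, and tend to $1/4$ and $1/2$ as $M_j\to M_i$. If $N_i$ is the lightest singlet, then with $k=k_{ij}$, and using $V(x)\le1/(2\sqrt x)$ from Eq.~(\ref{loop}),
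\begin{eqnarray}
F_{ij}&=&\frac{1-k^2}{4}+kV\ \le\ \frac{1-k^2}{4}+\frac{k(1-k)}{2(1+k)}\ <\ \frac13,\nn
G_{ij}&\le&\frac{1+k-2k^2}{2(1+k)}\ \le\ \frac12 .
\label{FG}
\end{eqnarray}
The last step for $F_{ij}$ is equivalent to $1-5k+9k^2+3k^3>0$, which holds for all $k\ge0$. Each term of Eq.~(\ref{eb}) that involves neighboring masses is attained up to a factor $(1+\eta)/(1-\eta)$. We do not claim that both terms can be attained at once.

For the inverted hierarchy, one term dominates, and we obtain the maximum of the full asymmetry. The lightest singlet is $N_2$. From Eq.~(\ref{values}), for any $m_3$,
\begin{eqnarray}
g\equiv g_{21}=\frac{\Delta m_{21}^2}{(m_1+m_2)^2}<7.7\times10^{-3},
\end{eqnarray}
and $g/g_{23}\le\Delta m^2_{21}/(m_1^2-m_3^2)<0.031$. Equation~(\ref{sv}) gives $k_{21}<2g$. With Eq.~(\ref{FG}) and $V(x)\ge\sqrt x/(2+2x)$, this implies $1/4\le F_{21}\le1/4+g$. The $j=3$ term of the sum in Eq.~(\ref{eb}) is at most $0.031/(3\sqrt{g^2-\eta^2})$. Comparing Eq.~(\ref{eb}) with the configuration Eq.~(\ref{opt}), we conclude that for all $\eta<g$,
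\begin{eqnarray}
\max\abs{\epsilon_2}=\frac{C\,y^2\eta^2}{32\pi\sqrt{g^2-\eta^2}},\quad 0.99<C<1.09.\quad
\label{io}
\end{eqnarray}
The maximum is over all three-singlet seesaw models with the given $y$, $\eta$ and light masses.

As a check, the inverted spectrum of the $A_4$ model has $g\approx2r/9$, where $r=\Delta m^2_{21}/\Delta m^2_{\rm atm}$. For $\eta\ll g$, Eq.~(\ref{io}) becomes $9y^2\eta^2/(64\pi r)$, in agreement with the $1/r$ term of Ref.~\cite{jm} when that term is written in terms of $H_{12}$. Equation~(\ref{io}) also shows that the expansion parameter is $\eta/g$ rather than $\eta$. The commonly used value $\eta\sim10^{-2}$ is already above threshold for this hierarchy, so the lowest order formula need not be reliable there.

For the normal hierarchy, take $m_1\le5\times10^{-3}$~eV, which includes the range favored by cosmology in the $\Lambda$CDM model~\cite{desi}. Then $g_{12}\ge1/3$ and $g_{31},g_{32}>0.66$. No two singlets can be degenerate unless $\eta\ge1/3$, that is, unless the singular values of $Y_\nu$ differ by a factor of at least $\sqrt2$. For $\eta\le0.1$, Eqs.~(\ref{eb})--(\ref{FG}) give for the lightest singlet $N_3$
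\begin{eqnarray}
\abs{\epsilon_3}\le0.045\,y^2\eta^2,\qquad\sum_\alpha\abs{\epsilon_3^{(\alpha)}}\le0.068\,y^2\eta,\quad
\end{eqnarray}
and Eq.~(\ref{sv}) gives $y^2\le M_3/(5.4\times10^{14}\ \text{GeV})$. An asymmetry of $10^{-6}$ therefore requires
\begin{eqnarray}
M_3\ge\frac{1.2\times10^{10}\ \text{GeV}}{\eta^2},\quad
M_3\ge\frac{7.9\times10^{9}\ \text{GeV}}{\eta},\quad
\end{eqnarray}
for the total and flavored asymmetries, respectively. These conditions apply to every flavor group and every vacuum alignment. They are necessary conditions on the decay asymmetry; we have not solved the kinetic equations for the final baryon number.

In conclusion, a residual symmetry that fixes the PMNS matrix forbids leptogenesis if and only if no real doublet character is repeated among the singlets. If one is repeated, exact tribimaximal mixing is compatible with an unsuppressed asymmetry, so leptogenesis by itself implies no lower bound on $\theta_{13}$. In triplet models, where symmetry breaking is needed, the $CP$ violation it produces obeys the optimal bound Eq.~(\ref{main}). The familiar $\eta^2$ scaling is the small-$\eta$ limit of $\eta^2/\sqrt{g^2-\eta^2}$, and the resonant regime opens at $\eta=g$, a value fixed by the light neutrino masses alone.

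We have used the tree-level seesaw relation, so the $m_i$ in our inequalities are running masses at the seesaw scale, whereas the numerical examples use low-energy values. Flavor-independent running cancels in $g$, and only rescales the relation between $y^2$ and $M_i$. Running due to the $\tau$ Yukawa coupling shifts $g$ and $\eta$ by amounts of order $y_\tau^2/(16\pi^2)$ times a logarithm, or about $10^{-5}$ in the standard model. This can be important in supersymmetric theories at large $\tan\beta$~\cite{ckl}, where both quantities should be evaluated at the scale of the singlet masses.

\end{document}
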